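# Unique GKSL decompositions of unbounded generators on arbitrary Hilbert spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vom Ende proved that a trace-class operator $B$ with $\operatorname{Re}\operatorname{tr}B\ne0$ singles out a unique decomposition $K(\cdot)+(\cdot)K^*+\Phi$ of the generator of a norm-continuous completely positive semigroup on a separable Hilbert space. We remove both separability and norm continuity, without assuming that the generator has a standard form. For every strongly continuous, quasi-contractive, completely positive semigroup we prove a dichotomy. Either no nonzero finite-rank operator has an orbit that is even weakly differentiable at time zero, or the generator has GKSL form on a canonical dense domain. In the second case the decompositions correspond bijectively to Arveson's units, and each admissible $B$ selects exactly one, given by an explicit formula.

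## 1. Known results and new results

Let $\mathcal H\neq0$ be a complex Hilbert space, not necessarily separable, with inner product linear in the second variable. Let $\mathcal B^1$ be its trace class. The operator, trace and Hilbert–Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. We write $P_x=|x\rangle\langle x|$ and $\operatorname{Ad}A=A(\cdot)A^*$.

A *dynamical semigroup* is a strongly continuous semigroup $T=(T_t)_{t\ge0}$ of completely positive (CP) maps on $\mathcal B^1$ with $\|T_t\|\le e^{\omega t}$ for some $\omega\geq0$. Its generator is denoted by $L$. This class contains all norm-continuous CP semigroups, and all strongly continuous CP semigroups that do not increase the trace.

### 1.1 Known results

The form of bounded generators is due to Gorini, Kossakowski, Sudarshan and Lindblad [2, 3]. Building on uniqueness results in [2, 4, 7], vom Ende proved the following.

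**Theorem ([1]).** *Let $\mathcal H$ be separable, $L$ bounded, and $B\in\mathcal B^1$ with $\operatorname{Re}\operatorname{tr}B\ne0$. There are a unique bounded operator $K$ and a unique CP map $\Phi$ such that $L=K(\cdot)+(\cdot)K^*+\Phi$, the superoperator $\Phi(B^*(\cdot)B)$ has trace zero, and $\operatorname{tr}(B^*K)$ is real.*

The non-separable case and the unbounded case are posed as open questions in [1, §6]. For unbounded generators, the structure results known to me are these.

- Davies [6] treats semigroups with a pure stationary state.
- Holevo [8] gives a standard representation of form generators on a dense domain that is given in advance. Alazzawi and Baumgartner [10] assume, among other things, that all matrix units of an orthonormal basis lie in $\operatorname{dom}L$.
- Androulakis and Ziemke [11] assume that the domain of the Heisenberg generator contains a rank-one projection. They obtain a GKSL-type form on a subspace that is not shown to be dense in general.
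- Siemon, Holevo and Werner [12] study semigroups constructed from a given pair $(K,\Phi)$. They show that $0\neq|x\rangle\langle y|\in\operatorname{dom}L$ forces $x,y\in\operatorname{dom}K$, provided the jump operators are closable and their adjoints satisfy further conditions.

Not every semigroup arises from such a pair [9, 12]. This is the obstacle to an unbounded theorem named in [1].

### 1.2 Definitions

For a subspace $D\subseteq\mathcal H$, put $\mathcal F(D)=\operatorname{span}\{|x\rangle\langle y|:x,y\in D\}$. A linear map $\Psi:\mathcal F(D)\to\mathcal B^1$ is *CP* if
$$\sum_{m,n}\langle g_m,\Psi(|x_m\rangle\langle x_n|)g_n\rangle\ge0$$
for all finite families $x_n\in D$, $g_n\in\mathcal H$. Write $\Psi\preceq\Psi'$ if $\Psi'-\Psi$ is CP. For a linear map $K:D\to\mathcal H$, put
$$\Lambda_K(|x\rangle\langle y|)=|Kx\rangle\langle y|+|x\rangle\langle Ky|.$$

Let $\mathcal F_T$ be the space of finite-rank operators $\rho$ for which
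$$\Lambda\rho=\lim_{t\downarrow0}t^{-1}(T_t\rho-\rho)\tag{1}$$
exists in the weak operator topology, and let $\mathcal D=\{x:P_x\in\mathcal F_T\}$. Every finite-rank $\rho\in\operatorname{dom}L$ lies in $\mathcal F_T$, and then $\Lambda\rho=L\rho$.

Following Arveson [13], a *unit* of $T$ is a strongly continuous semigroup $S_t=e^{tK}$ on $\mathcal H$ with $\operatorname{Ad}S_t\preceq T_t$ for all $t$. The semigroup $T$ is *spatial* if it has a unit.

### 1.3 New results

**Theorem A (dichotomy).** *A dynamical semigroup is spatial if and only if $\mathcal F_T\ne\{0\}$. In that case:*

1. *$\mathcal D$ is a dense subspace and is the domain of the generator of every unit.*
2. *$\mathcal F_T=\mathcal F(\mathcal D)$.*
3. *For $\rho\in\mathcal F_T$, the limit (1) exists in the strong operator topology and is trace class.*

For spatial $T$, a *decomposition* is a pair consisting of a linear map $K:\mathcal D\to\mathcal H$ and a CP map $\Phi:\mathcal F(\mathcal D)\to\mathcal B^1$ with
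$$\Lambda=\Lambda_K+\Phi.$$
No closedness or continuity is required.

**Theorem B (all decompositions).** *Let $T$ be spatial. In every decomposition, $K$ generates a unit, and $(K,\Phi)\mapsto(e^{tK})_{t\ge0}$ is a bijection from decompositions onto units. The graph norms $\|x\|_K=\|x\|+\|Kx\|$ of all decompositions are equivalent, and*
$$\operatorname{tr}\Phi(P_x)\le\omega\|x\|^2-2\operatorname{Re}\langle x,Kx\rangle\qquad(x\in\mathcal D).\tag{2}$$

Call $B\in\mathcal B^1$ *admissible* if $B^*\mathcal H\subseteq\mathcal D$ and $KB^*\in\mathcal B^1$. This says exactly that $\operatorname{tr}(KB^*)$ is defined. Equivalently,
$$B=\sum_n|g_n\rangle\langle x_n|,\qquad x_n\in\mathcal D,\qquad\sum_n\|g_n\|\,\|x_n\|_K<\infty.\tag{3}$$
Indeed, (3) implies admissibility because $K$ is closed. For the converse, apply $(\lambda-K)^{-1}$, with $\lambda$ large, to a Schmidt decomposition of $(\lambda-K)B^*$.

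By (3), admissibility does not depend on the decomposition, and admissible operators are dense in $\mathcal B^1$. For $\Psi=\Lambda$ or $\Psi=\Phi$, define
$$\Psi^Bx=\sum_n\Psi(|x\rangle\langle x_n|)g_n,\qquad
\tau_B(\Psi)=\sum_{m,n}\langle g_m,\Psi(|x_m\rangle\langle x_n|)g_n\rangle .$$
Section 6 shows that these sums converge and do not depend on the representation (3). For bounded $\Psi$, the number $\tau_B(\Psi)$ is the trace of $\Psi(B^*(\cdot)B)$ used in [1], as one sees by taking a Schmidt decomposition of $B$.

**Theorem C (unique decomposition).** *Let $T$ be a dynamical semigroup on an arbitrary Hilbert space with $\mathcal F_T\ne\{0\}$. Let $B$ be admissible, put $\beta=\operatorname{tr}B$, and assume $\operatorname{Re}\beta\ne0$. There is exactly one decomposition $(K,\Phi)$ with*
$$\tau_B(\Phi)=0,\qquad\operatorname{Im}\operatorname{tr}(KB^*)=0.\tag{4}$$
*It is given by*
$$K=\frac1\beta\left(\Lambda^B-\frac{\tau_B(\Lambda)}{2\operatorname{Re}\beta}\,\mathbf 1\right),\qquad\Phi=\Lambda-\Lambda_K.\tag{5}$$

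Thus a single nonzero finite-rank operator in $\operatorname{dom}L$ suffices for existence and uniqueness on a dense domain. The hypothesis $\mathcal F_T\neq\{0\}$ cannot be dropped, since without it there is nothing on which to write a GKSL form; this case does occur (Section 8).

For bounded $L$, Theorem C gives the theorem of [1] without separability and with a dimension-free stability estimate (Corollary 7). In general, the decomposition determines the largest standard semigroup dominated by $T$ (Corollary 8). That corollary also removes the extra hypotheses from the result of [12] quoted above.

**Borrowed ideas.** Shifting Kraus operators by scalars is classical [1, 4, 7], and its unbounded version appears in [9, 12]. Versions of (5) with a finite-rank reference operator appear in [9, 11]. Units are obtained as limits of iterated products, under other hypotheses, in [16]. The proof of Proposition 6 is modelled on Kolmogorov's proof that Markov chains have transition rates [15].

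## 2. Preliminaries

Replacing $T_t$ by $e^{-\omega t}T_t$ replaces $\Lambda$ by $\Lambda-\omega$ and $K$ by $K-\omega/2$. It leaves $\mathcal F_T$ and $\Phi$ unchanged. We therefore **assume $\omega=0$ in Sections 2–5**. All units are then contraction semigroups. Standard semigroup facts are taken from [17].

**Lemma 1.** *If $\Psi:\mathcal F(D)\to\mathcal B^1$ is CP, there is a family of linear maps $V_j:D\to\mathcal H$ with*
$$\Psi(|x\rangle\langle y|)=\sum_j|V_jx\rangle\langle V_jy|,\qquad\sum_j\|V_jx\|^2=\operatorname{tr}\Psi(P_x).$$
*The first sum converges absolutely in trace norm, and*
$$\|\Psi(|x\rangle\langle y|)\|_1^2\le\operatorname{tr}\Psi(P_x)\,\operatorname{tr}\Psi(P_y).\tag{6}$$

*Proof.* The formula $(\bar f\otimes y,\bar g\otimes x)=\langle g,\Psi(|x\rangle\langle y|)f\rangle$ defines a positive semidefinite form on the algebraic tensor product $\overline{\mathcal H}\otimes D$. Let $a_j(g,x)$ be the coordinates of $\bar g\otimes x$ in an orthonormal basis of the separated completion. Then
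$$\langle g,\Psi(|x\rangle\langle y|)f\rangle=\sum_ja_j(g,x)\overline{a_j(f,y)}.$$
In particular $|a_j(g,x)|^2\le\|\Psi(P_x)\|\|g\|^2$, so $a_j(g,x)=\langle g,V_jx\rangle$ for a linear map $V_j$. Taking $x=y$ and summing $f=g$ over an orthonormal basis gives the trace identity. The rest follows from Cauchy–Schwarz. ∎

For bounded maps on $\mathcal B^1$ this is the usual Kraus representation, so our notion of CP agrees with the usual one. We use three immediate facts:

- Pointwise weak-operator limits of CP maps are CP.
- If $\Psi$ is CP, $\Theta$ is bounded and CP, and $AD\subseteq D$, then $\Theta\circ\Psi\circ\operatorname{Ad}A$ is CP.
- A bounded map that is CP on $\mathcal F(D)$ for a dense $D$ is CP.

**Lemma 2.** *Let $U_t=e^{tG}$ be a strongly continuous contraction semigroup on a Banach space $X$.*

*(a) Put $c=\liminf_{h\downarrow0}\|U_hx-x\|/h$. Then $\|U_tx-x\|\le ct$ for all $t>0$. If $X$ is a Hilbert space and $c<\infty$, then $x\in\operatorname{dom}G$.*

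*(b) For every finite-dimensional subspace $M\subseteq X$ there is a constant $C$ with*
$$\|U_tx-x\|\le C\big(t\|x\|+\operatorname{dist}(U_tx,M)\big)\qquad(x\in M,\ t\ge0).$$

*Proof.* (a) Use $\|U_{nh}x-x\|\le n\|U_hx-x\|$ with $n=\lfloor t/h\rfloor$. In the Hilbert space case, a weak limit point $z$ of the difference quotients satisfies $\langle G^*y,x\rangle=\langle y,z\rangle$ for all $y\in\operatorname{dom}G^*$. Hence $x\in\operatorname{dom}G^{**}=\operatorname{dom}G$.

(b) The resolvent $R=(1-G)^{-1}$ is an injective contraction. So there is $C_0$ with $\|m\|\le C_0\|Rm\|$ on $M$. Since $\|GR\|\le2$, we have $\|R(U_tx-x)\|\le2t\|x\|$. For $m\in M$ it follows that
$$\|m-x\|\le C_0\big(\|m-U_tx\|+2t\|x\|\big).$$
Add $\|U_tx-m\|$ and minimise over $m$. ∎

## 3. From a finite-rank operator to a unit

**Proposition 3.** *Let $\rho\neq0$ have finite rank, and suppose $\liminf_{t\downarrow0}\|T_t\rho-\rho\|/t<\infty$. Let $P$ be the projection onto $\operatorname{ran}\rho+\operatorname{ran}\rho^*$, and let $M=P\mathcal B^1P$. Then $\|T_tX-X\|_1=O(t)$ for every $X\in M$.*

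*Proof.* Put $Q=\mathbf 1-P$ and
$$\eta(t)=\sup\{\|T_tX-X\|_1:X\in M,\ \|X\|_1\le1\}.$$
Let $t$ run through a null sequence along which $\|T_t\rho-\rho\|\le Ct$. The same bound holds for $\rho^*$. Constants $C$ may change from line to line but do not depend on $t$. Let $A_j$ be Kraus operators of $T_t$, so that $\sum_j\|A_jx\|^2\le\|x\|^2$.

*Step 1.* Write a Schmidt decomposition $\rho=\sum_is_i|\phi_i\rangle\langle\psi_i|$ with $s_i>0$, and put $U=\sum_i|\phi_i\rangle\langle\psi_i|$. Expanding the squares gives
$$\sum_{i,j}s_i\|A_j\phi_i-UA_j\psi_i\|^2\le2\sum_is_i-2\operatorname{Re}\operatorname{tr}(U^*T_t\rho)=2\operatorname{Re}\operatorname{tr}\big(U^*(\rho-T_t\rho)\big)\le Ct.$$
Since $QU=0$, we get $\sum_j\|QA_j\phi_i\|^2\le Ct$. The same argument for $\rho^*$ gives this bound for the $\psi_i$. These finitely many vectors span $\operatorname{ran}P$, so
$$\sum_j\|QA_jP\|_2^2\le Ct.\tag{7}$$

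*Step 2.* For $Y\in M$ put $Z_j=A_jY^*-Y^*A_jP$. Then
$$\sum_j\|Z_j\|_2^2=\operatorname{tr}T_t(Y^*Y)-2\operatorname{Re}\operatorname{tr}\big(Y^*T_t(Y)\big)+\operatorname{tr}\big(YY^*T_t(P)\big).$$
The right side vanishes if $T_t$ is replaced by the identity, and $Y^*Y$, $Y$ and $P$ lie in $M$. Therefore
$$\sum_j\|Z_j\|_2^2\le C\eta(t)\|Y\|_1^2.\tag{8}$$

*Step 3.* Since $\rho=P\rho P$,
$$QT_t(\rho Y)=Q(T_t\rho-\rho)Y+\sum_j(QA_jP)\,\rho\,Z_j^*.$$
By (7), (8) and Cauchy–Schwarz,
$$\|QT_t(\rho Y)\|_1\le C\big(t+\sqrt{t\eta(t)}\big)\|Y\|_1.$$
The same holds with $\rho^*$ in place of $\rho$.

The operator $\theta=\rho\rho^*+\rho^*\rho$ is invertible in the algebra $M$. Hence every $X\in M$ can be written as
$$X=\rho(\rho^*\theta^{-1}X)+\rho^*(\rho\,\theta^{-1}X).$$
It follows that $\|QT_t(X)\|_1\le C(t+\sqrt{t\eta(t)})\|X\|_1$. Taking adjoints gives the same bound for $T_t(X)Q$, and hence for $T_t(X)-PT_t(X)P$.

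Lemma 2(b) now yields $\eta(t)\le C(t+\sqrt{t\eta(t)})$. Thus $\eta(t)\le Ct$ along the sequence, and Lemma 2(a) extends this to all $t$. ∎

Let $T_t^*$ denote the dual map on the bounded operators.

**Proposition 4.** *Suppose that a unit vector $\psi$ satisfies $\|T_tP_\psi-P_\psi\|=O(t)$ or $\|T_t^*P_\psi-P_\psi\|=O(t)$. Then $T$ is spatial.*

The second alternative shows that our theorems also apply under the hypothesis of [11].

*Proof.* Let $\mathcal K_t$ be the set of bounded operators $A$ with $\operatorname{Ad}A\preceq T_t$. Its elements are contractions, and $\mathcal K_s\mathcal K_t\subseteq\mathcal K_{s+t}$.

*Step 1: $\mathcal K_t$ is compact in the strong operator topology.* For $A\in\mathcal K_t$ we have $P_{Ax}\le T_tP_x$. For every finite-rank projection $E$ this gives
$$\|(\mathbf 1-E)Ax\|^2\le\operatorname{tr}\big((\mathbf 1-E)T_tP_x\big).$$
The right side is independent of $A$ and can be made arbitrarily small. So $\mathcal K_tx$ is relatively compact in norm for each $x$. The set $\mathcal K_t$ is closed under pointwise limits, and Tychonoff's theorem gives the claim.

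*Step 2: approximate units.* For small $h>0$, let $A_j$ be Kraus operators of $T_h$ and put $a_j=\langle\psi,A_j\psi\rangle$. Then
$$p:=\sum_j|a_j|^2=\langle\psi,T_h(P_\psi)\psi\rangle=\langle\psi,T_h^*(P_\psi)\psi\rangle=1+O(h).$$
Define $F_h=p^{-1/2}\sum_j\bar a_jA_j$; the sum converges strongly. By Cauchy–Schwarz,
$$\Big|\sum_n\langle g_n,F_hx_n\rangle\Big|^2\le\sum_j\Big|\sum_n\langle g_n,A_jx_n\rangle\Big|^2,$$
which says that $F_h\in\mathcal K_h$. Moreover,
$$F_h\psi=p^{-1/2}T_h(P_\psi)\psi,\qquad F_h^*\psi=p^{-1/2}T_h^*(P_\psi)\psi.$$
By hypothesis there is a constant $c$ with $\|F_h\psi-\psi\|\le ch$ or $\|F_h^*\psi-\psi\|\le ch$. In either case, telescoping gives
$$|\langle\psi,F_h^n\psi\rangle-1|\le cnh.\tag{9}$$

*Step 3: the limit.* Fix a free ultrafilter on $\mathbb N$. For dyadic $t\geq0$, Step 1 lets us define the strong limit along it,
$$S_t=\lim_n\,(F_{2^{-n}})^{2^nt}\in\mathcal K_t.$$
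Multiplication of contractions is jointly strongly continuous, so $S_{s+t}=S_sS_t$. By (9) and contractivity, $S_t\psi\to\psi$ as $t\downarrow0$.

Apply (6) to the CP map $T_t-\operatorname{Ad}S_t$. For every $x\in\mathcal H$,
$$\big\|T_t(|x\rangle\langle\psi|)-|S_tx\rangle\langle S_t\psi|\big\|_1^2\le\|x\|^2\big(1-\|S_t\psi\|^2\big)\longrightarrow0.$$
Hence $|S_tx\rangle\langle S_t\psi|\to|x\rangle\langle\psi|$. Applying these operators to $\psi$ gives $S_tx\to x$.

Each orbit is therefore uniformly continuous on the dyadic numbers. So $S$ extends to a strongly continuous semigroup on $[0,\infty)$, and $\operatorname{Ad}S_t\preceq T_t$ persists by continuity. ∎

## 4. The domain and the derivative

In this section $S_t=e^{tK}$ is any unit, and $D=\operatorname{dom}K$.

**Proposition 5.** *If $\|T_tP_x-P_x\|=O(t)$, then $x\in D$.*

*Proof.* Assume $\|x\|=1$. Put
$$Q=\mathbf 1-P_x,\qquad\sigma_t=T_tP_x-P_{S_tx}\ge0,\qquad d(t)=\|S_tx-x\|.$$
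We have
$$\|Q\sigma_tQ\|\le\|QT_t(P_x)Q\|\le Ct,\qquad\langle x,\sigma_tx\rangle\le\operatorname{tr}\sigma_t\le1-\|S_tx\|^2\le2d(t).$$
Thus $\|Q\sigma_tx\|\le\|Q\sigma_t^{1/2}\|\,\|\sigma_t^{1/2}x\|\le C\sqrt{t\,d(t)}$. Now
$$\langle S_tx,x\rangle\,QS_tx=Q(T_tP_x-P_x)x-Q\sigma_tx,$$
and $\langle S_tx,x\rangle\to1$. For small $t$ this gives
$$\operatorname{dist}(S_tx,\mathbb Cx)=\|QS_tx\|\le C\big(t+\sqrt{t\,d(t)}\big).$$
By Lemma 2(b), $d(t)\le C(t+\sqrt{t\,d(t)})$. Hence $d(t)=O(t)$, and Lemma 2(a) gives $x\in D$. ∎

**Proposition 6.** *There are CP maps $\Phi,N_t:\mathcal F(D)\to\mathcal B^1$ such that, for each $\rho\in\mathcal F(D)$,*
$$T_t\rho=\rho+t(\Lambda_K+\Phi)\rho+N_t\rho+o(t)\quad\text{in trace norm},\tag{10}$$
*and $t^{-1}N_t\rho\to0$ in the strong operator topology. Moreover, $\operatorname{tr}\Phi(P_x)\le-2\operatorname{Re}\langle x,Kx\rangle$.*

*Proof.* Put $\Phi_h=h^{-1}(T_h-\operatorname{Ad}S_h)$. This map is CP, and for $x\in D$,
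$$\operatorname{tr}\Phi_h(P_x)\le h^{-1}\big(\|x\|^2-\|S_hx\|^2\big)\le2\|x\|\|Kx\|\le\|x\|_K^2.\tag{11}$$
By (6),
$$\|\Phi_h(|x\rangle\langle y|)\|_1\le\|x\|_K\|y\|_K.\tag{12}$$

Let $\mathcal U$ be an ultrafilter on $(0,1]$ converging to $0$. For $\rho\in\mathcal F(D)$, let $\Phi\rho$ be the weak-operator limit of $\Phi_h\rho$ along $\mathcal U$. The trace norm is lower semicontinuous in this topology. Hence $\Phi$ is a CP map into $\mathcal B^1$ and satisfies (12). The first inequality in (11) gives the asserted trace bound.

The map $s\mapsto S_sx$ is continuous in the graph norm for $x\in D$. So $(r,s)\mapsto\operatorname{Ad}S_r\,\Phi\,\operatorname{Ad}S_s\,\rho$ is continuous in trace norm. Consequently
$$J_t\rho=\int_0^t\operatorname{Ad}S_{t-s}\,\Phi\,\operatorname{Ad}S_s\,\rho\,ds$$
defines a CP map, and $J_t\rho=t\Phi\rho+o(t)$ in trace norm. We claim that
$$N_t:=T_t-\operatorname{Ad}S_t-J_t\ \text{ is CP on }\mathcal F(D).\tag{13}$$

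Let $n=\lfloor t/h\rfloor$. Expand $T_{nh}=(\operatorname{Ad}S_h+h\Phi_h)^n$ and discard the terms containing two or more factors $\Phi_h$, all of which are CP. This gives
$$T_{nh}-\operatorname{Ad}S_{nh}\succeq h\sum_{k=0}^{n-1}\operatorname{Ad}S_{(n-1-k)h}\,\Phi_h\,\operatorname{Ad}S_{kh}.\tag{14}$$
For $x,y\in D$ and $f,g\in\mathcal H$, consider the functions
$$\varphi_h(r,s)=\big\langle S_r^*g,\ \Phi_h(|S_sx\rangle\langle S_sy|)\,S_r^*f\big\rangle,\qquad(r,s)\in[0,t]^2.$$
They are equicontinuous, by (12) and the strong continuity of $S^*$. They converge pointwise along $\mathcal U$, hence uniformly. The matrix elements of the Riemann sums in (14) therefore converge along $\mathcal U$ to those of $J_t$. The left side of (14) converges pointwise to $T_t-\operatorname{Ad}S_t$. This proves (13).

Let $\Phi'$ be the limit along another such ultrafilter. By (13), $\Phi_t\succeq t^{-1}J_t$, so $\Phi'\succeq\Phi$. By symmetry, $\Phi'=\Phi$. Hence $\Phi_t\rho\to\Phi\rho$ in the weak operator topology as $t\downarrow0$.

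It follows that the positive operators $t^{-1}N_tP_x$, which are bounded by (11), tend to $0$ weakly. They then tend to $0$ strongly, because $\|Ag\|^2\le\|A\|\langle g,Ag\rangle$ for $A\ge0$. Polarisation extends this to all of $\mathcal F(D)$.

Finally, (10) follows from the definition of $N_t$ and from $\operatorname{Ad}S_t\,\rho=\rho+t\Lambda_K\rho+o(t)$. ∎

**Proof of Theorem A.** If $e^{tK}$ is a unit, Proposition 6 shows that $\mathcal F(\operatorname{dom}K)\subseteq\mathcal F_T$. On this space the limit (1) is strong and equals $\Lambda_K+\Phi$. In particular $\mathcal F_T\ne\{0\}$.

Conversely, let $0\ne\rho\in\mathcal F_T$. By the uniform boundedness principle, $n\|T_{1/n}\rho-\rho\|$ is bounded. Proposition 3 gives $\|T_tP_x-P_x\|_1=O(t)$ for all $x\in\operatorname{ran}\rho+\operatorname{ran}\rho^*$. By Proposition 4, a unit exists. By Proposition 5, $\rho\in\mathcal F(\operatorname{dom}K)$ for every unit $e^{tK}$.

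Thus $\mathcal F_T=\mathcal F(\operatorname{dom}K)$ for every unit, and hence $\mathcal D=\operatorname{dom}K$. ∎

## 5. Proof of Theorem B

By Theorem A and Proposition 6, every unit gives a decomposition. Since $K$ determines $\Phi$, it remains to study an arbitrary decomposition $(K,\Phi)$. Fix a decomposition $(K_0,\Phi_0)$ that comes from a unit.

**$K$ is a generator.** Proposition 6 gives $\operatorname{tr}\Lambda P_x\le0$. Hence
$$0\le\operatorname{tr}\Phi(P_x)\le-2\operatorname{Re}\langle x,Kx\rangle.$$
This proves (2) and shows that $K$ is dissipative.

Put $W=K-K_0$ and fix a unit vector $\psi\in\mathcal D$. Then
$$|Wx\rangle\langle\psi|+|x\rangle\langle W\psi|=(\Phi_0-\Phi)(|x\rangle\langle\psi|).$$
Apply both sides to $\psi$. By (2) and (6),
$$\|Wx\|\le C\Big(\|x\|+\sqrt{\|x\|\|K_0x\|}+\sqrt{\|x\|\|Kx\|}\Big).$$
Use $\|Kx\|\le\|K_0x\|+\|Wx\|$ and $\sqrt{ab}\le\varepsilon a+b/(4\varepsilon)$ with small $\varepsilon$. This gives
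$$\|Wx\|\le\tfrac14\|K_0x\|+C'\|x\|.$$
So the graph norms of $K$ and $K_0$ are equivalent. Also $\|W(\lambda-K_0)^{-1}\|\le\frac12+C'/\lambda<1$ for large $\lambda$. Therefore
$$\lambda-K=\big(\mathbf 1-W(\lambda-K_0)^{-1}\big)(\lambda-K_0)$$
is surjective. By the Lumer–Phillips theorem, $K$ generates a contraction semigroup $S$.

**$S$ is a unit.** We prove the stronger inequality
$$T_t\succeq\operatorname{Ad}S_t+\int_0^tT_s\,\Phi\,\operatorname{Ad}S_{t-s}\,ds\qquad\text{on }\mathcal F(\mathcal D).\tag{15}$$
Fix finite families $x_a\in\mathcal D$ and $g_a\in\mathcal H$, and put $\rho_{ab}(r)=|S_rx_a\rangle\langle S_rx_b|$. For $0\le s\le t$ define
$$f(s)=\sum_{a,b}\langle g_a,T_s(\rho_{ab}(t-s))g_b\rangle,\qquad
\gamma(s)=\sum_{a,b}\langle g_a,T_s\Phi(\rho_{ab}(t-s))g_b\rangle.$$
Both functions are real and continuous; for $\gamma$ this uses (2) and (6).

Fix $s<t$ and put $r=t-s$. In trace norm,
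$$\rho_{ab}(r-h)=\rho_{ab}(r)-h\Lambda_K\rho_{ab}(r)+o(h).$$
Apply $T_h$ and use (10) for the unit $e^{tK_0}$. Since $\Lambda_{K_0}+\Phi_0-\Lambda_K=\Phi$, we obtain
$$T_h\rho_{ab}(r-h)-\rho_{ab}(r)=h\,\Phi\rho_{ab}(r)+N_h\rho_{ab}(r)+o(h)$$
in trace norm. The map $T_sN_h$ is CP, so
$$f(s+h)-f(s)\ge h\gamma(s)+o(h).$$
The continuous function $f(s)-\int_0^s\gamma$ thus has nonnegative lower right Dini derivative on $[0,t)$, and so it is nondecreasing. This proves (15).

The integral in (15) is CP and $\mathcal D$ is dense. Hence $\operatorname{Ad}S_t\preceq T_t$. ∎

## 6. Proof of Theorem C

We now allow any $\omega$. Fix a representation (3) of $B$. If $A:\mathcal D\to\mathcal H$ is bounded for the graph norm, then $AB^*=\sum_n|Ax_n\rangle\langle g_n|$ is trace class, with trace $\sum_n\langle g_n,Ax_n\rangle$.

Let $(K,\Phi)$ be any decomposition, and let $(V_j)$ be any Kraus family for $\Phi$ as in Lemma 1. By (2), $\sum_j\|V_jx\|^2\le C^2\|x\|_K^2$. Put $b_j=\operatorname{tr}(V_jB^*)$. Minkowski's inequality gives
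$$\|b\|_{\ell^2}\le C\sum_n\|g_n\|\|x_n\|_K<\infty.$$
Also
$$\sum_{n,j}\|V_jx\|\,\|V_jx_n\|\,\|g_n\|\le C^2\|x\|_K\sum_n\|g_n\|\|x_n\|_K.$$
So the sums defining $\Phi^B$ and $\tau_B(\Phi)$ converge absolutely and may be rearranged. We obtain
$$\Phi^Bx=\sum_j\bar b_jV_jx,\qquad\tau_B(\Phi)=\sum_j|b_j|^2.\tag{16}$$
With $\kappa=\operatorname{tr}(KB^*)$, direct substitution of $\Lambda=\Lambda_K+\Phi$ gives
$$\Lambda^B=\beta K+\bar\kappa\,\mathbf 1+\Phi^B,\qquad\tau_B(\Lambda)=2\operatorname{Re}(\beta\kappa)+\tau_B(\Phi).\tag{17}$$
In particular, these quantities do not depend on the representation (3).

**Uniqueness.** Suppose (4) holds. By (16), all $b_j$ vanish, so $\Phi^B=0$. Since $\kappa$ is real, (17) reads
$$\Lambda^B=\beta K+\kappa\mathbf 1,\qquad\tau_B(\Lambda)=2\kappa\operatorname{Re}\beta.$$
These two equations give (5).

**Existence.** By Theorems A and B there is a decomposition $(K_0,\Phi_0)$. Let $(V_j)$ be a Kraus family for $\Phi_0$. Put $c_j=\operatorname{tr}(V_jB^*)/\bar\beta$, so that $c\in\ell^2$. Define on $\mathcal D$
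$$\widetilde V_j=V_j-c_j\mathbf 1,\qquad K_1=K_0+\sum_j\bar c_jV_j-\tfrac12\|c\|_{\ell^2}^2\mathbf 1,$$
and let $\Phi(|x\rangle\langle y|)=\sum_j|\widetilde V_jx\rangle\langle\widetilde V_jy|$. These sums converge absolutely for $x,y\in\mathcal D$. Expanding shows that $\Lambda_{K_1}+\Phi=\Lambda_{K_0}+\Phi_0$. So $(K_1,\Phi)$ is a decomposition.

We have $\operatorname{tr}(\widetilde V_jB^*)=0$ for all $j$, so $\tau_B(\Phi)=0$ by (16). For real $\lambda$, the pair $(K_1+i\lambda\mathbf 1,\Phi)$ is also a decomposition, and
$$\operatorname{Im}\operatorname{tr}\big((K_1+i\lambda\mathbf 1)B^*\big)=\operatorname{Im}\operatorname{tr}(K_1B^*)+\lambda\operatorname{Re}\beta.$$
Since $\operatorname{Re}\beta\neq0$, we can choose $\lambda$ to make this zero. ∎

## 7. Consequences

### Bounded generators

**Corollary 7.** *The theorem of [1] holds on every Hilbert space. If $(K,\Phi)$ and $(K',\Phi')$ are the normalised decompositions of bounded generators $L$ and $L'$, then*
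$$\|K-K'\|\le\gamma_B\|L-L'\|,\qquad\|\Phi-\Phi'\|\le(1+2\gamma_B)\|L-L'\|,$$
*where*
$$\gamma_B=\frac{\|B\|_1}{|\beta|}\left(1+\frac{\|B\|_1}{2|\operatorname{Re}\beta|}\right).$$
*For a density operator $B$, one has $\gamma_B=3/2$.*

*Proof.* Here $\|T_t\|\le e^{t\|L\|}$ and $\mathcal D=\mathcal H$. In every decomposition, $K$ is closed and everywhere defined, hence bounded. So $\Phi=L-\Lambda_K$ extends to a bounded CP map, and every $B\in\mathcal B^1$ is admissible. Theorem C gives existence and uniqueness.

Formula (5) is linear in $L$. A Schmidt decomposition of $B$ gives $\|\Psi^B\|\le\|B\|_1\|\Psi\|$ and $|\tau_B(\Psi)|\le\|B\|_1^2\|\Psi\|$ for $\Psi=L-L'$. The estimates follow. ∎

### Standard semigroups

In this subsection we adopt the setting of [12]: $\mathcal H$ is separable and $\omega=0$.

A *standard pair* consists of the generator $K$ of a contraction semigroup and a CP map $\Phi$ on $\mathcal F(\operatorname{dom}K)$ with $\operatorname{tr}\Phi(P_x)\le-2\operatorname{Re}\langle x,Kx\rangle$. Let $L_0$ be the generator of $\operatorname{Ad}e^{tK}$, and let $R^0_\lambda=(\lambda-L_0)^{-1}$ for $\lambda>0$.

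We use Davies's minimal-solution construction in the following form ([5]; [12, §II]). The map $\Phi$ has a unique graph-continuous extension to $\operatorname{dom}L_0$, and $\Phi R_\lambda^0$ is a CP contraction. The series
$$\sum_{n\ge0}R^0_\lambda(\Phi R^0_\lambda)^n\tag{18}$$
converges strongly to the resolvent of a contractive dynamical semigroup $T^{K,\Phi}$, whose generator extends $L_0+\Phi$. Such semigroups are called *standard*.

**Corollary 8.**

1. *For $T^{K,\Phi}$ one has $\mathcal D=\operatorname{dom}K$ and $\Lambda=\Lambda_K+\Phi$. The finite-rank operators in the domain of its generator are exactly those in $\mathcal F(\operatorname{dom}K)$.*
2. *Every spatial $T$ dominates a largest standard semigroup in the order $\preceq$. It equals $T^{K,\Phi}$ for every decomposition $(K,\Phi)$ of $T$.*
3. *Fix $B\in\mathcal B^1$ with $\operatorname{Re}\operatorname{tr}B\ne0$. Consider the standard pairs with $B^*\mathcal H\subseteq\operatorname{dom}K$ and $KB^*\in\mathcal B^1$ that satisfy (4). The map $(K,\Phi)\mapsto T^{K,\Phi}$ is a bijection from these pairs onto the standard semigroups for which $B$ is admissible.*

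*Proof.* Write $R_\lambda$ for the resolvent of $T$. By the formula $T_t=\lim_n(\frac ntR_{n/t})^n$, domination of resolvents implies domination of semigroups.

(1) The sum (18) dominates $R_\lambda^0$, so $e^{tK}$ is a unit of $T^{K,\Phi}$. Apply Theorem A and the fact that the generator extends $L_0+\Phi$.

(2) By Theorem B, each decomposition is a standard pair. Taking Laplace transforms in (15) and using density gives
$$R_\lambda\succeq R^0_\lambda+R_\lambda\Phi R^0_\lambda.$$
By iteration, $R_\lambda$ dominates (18). Thus $T^{K,\Phi}\preceq T$.

By part 1, any other decomposition $(K',\Phi')$ of $T$ is also a decomposition of $T^{K,\Phi}$. Hence $T^{K',\Phi'}\preceq T^{K,\Phi}$, and symmetry gives equality.

Now let $(K',\Phi')$ be any standard pair with $T^{K',\Phi'}\preceq T$. Then $e^{tK'}$ is a unit of $T$, so $T$ has a decomposition $(K',\Phi'')$. Differentiating the domination at $t=0$ gives $\Phi'\preceq\Phi''$. Comparing the series (18) gives $T^{K',\Phi'}\preceq T^{K',\Phi''}=T^{K,\Phi}$.

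(3) Injectivity follows from part 1 and the uniqueness in Theorem C. If $T$ is standard, part 2 shows that $T=T^{K,\Phi}$ for each of its decompositions. Surjectivity therefore follows from the existence in Theorem C. ∎

## 8. Sharpness and scope

**Both cases of Theorem A occur.** Let $\alpha_t=T_t^*$ be a semigroup of unital $*$-endomorphisms, and suppose $S$ is a unit. For each projection $E$ we have $S_t^*ES_t\le\alpha_t(E)$, so $ES_t\alpha_t(\mathbf 1-E)=0$. Applying this to both $E$ and $\mathbf 1-E$ gives $ES_t=S_t\alpha_t(E)$. Hence $\alpha_t(X)S_t^*=S_t^*X$ for all bounded $X$.

Powers [14] constructed an endomorphism semigroup with no such intertwining semigroup. For its predual, $\mathcal F_T=\{0\}$. No GKSL formula on finite-rank operators is possible there, even weakly.

**The condition $\operatorname{Re}\operatorname{tr}B\ne0$ is necessary.** If it fails and $(K,\Phi)$ satisfies (4), then so does $(K+i\lambda\mathbf 1,\Phi)$ for every real $\lambda$.

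**Scope.** We use the growth bound $\|T_t\|\le e^{\omega t}$ and make no claim without it. Also, the decomposition describes the generator on finite-rank operators, which need not form a core. The non-standard examples in [9, 12] show that it cannot always determine $T$. By Corollary 8, it determines the largest standard semigroup below $T$, and this equals $T$ exactly when $T$ is standard.

## References

1. F. vom Ende, *From the Choi formalism in infinite dimensions to unique decompositions of generators of completely positive dynamical semigroups*, arXiv:2401.14344.
2. V. Gorini, A. Kossakowski, E. C. G. Sudarshan, *Completely positive dynamical semigroups of N-level systems*, J. Math. Phys. 17 (1976), 821–825.
3. G. Lindblad, *On the generators of quantum dynamical semigroups*, Commun. Math. Phys. 48 (1976), 119–130.
4. K. R. Parthasarathy, *An Introduction to Quantum Stochastic Calculus*, Birkhäuser, 1992, Theorem 30.16.
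5. E. B. Davies, *Quantum dynamical semigroups and the neutron diffusion equation*, Rep. Math. Phys. 11 (1977), 169–188.
6. E. B. Davies, *Generators of dynamical semigroups*, J. Funct. Anal. 34 (1979), 421–432.
7. E. B. Davies, *Uniqueness of the standard form of the generator of a quantum dynamical semigroup*, Rep. Math. Phys. 17 (1980), 249–255.
8. A. S. Holevo, *On the structure of covariant dynamical semigroups*, J. Funct. Anal. 131 (1995), 255–278; see also arXiv:quant-ph/9701037.
9. A. S. Holevo, *On singular perturbations of quantum dynamical semigroups*, Math. Notes 103 (2018); arXiv:1706.04866.
10. S. Alazzawi, B. Baumgartner, *Generalized Kraus operators and generators of quantum dynamical semigroups*, arXiv:1306.4531.
11. G. Androulakis, M. Ziemke, *Generators of quantum Markov semigroups*, J. Math. Phys. 56 (2015), 083512.
12. I. Siemon, A. S. Holevo, R. F. Werner, *Unbounded generators of dynamical semigroups*, Open Syst. Inf. Dyn. 24 (2017); arXiv:1707.02266.
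13. W. Arveson, *The index of a quantum dynamical semigroup*, J. Funct. Anal. 146 (1997), 557–588.
14. R. T. Powers, *A non-spatial continuous semigroup of ∗-endomorphisms of B(H)*, Publ. RIMS 23 (1987), 1053–1069.
15. K. L. Chung, *Markov Chains with Stationary Transition Probabilities*, 2nd ed., Springer, 1967, Part II.
16. V. Liebscher, M. Skeide, *Constructing units in product systems*, Proc. Amer. Math. Soc. 136 (2008), 989–997.
17. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
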